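\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Br}{Br}
\newcommand{\ES}{\mathcal{ES}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\title{A short route to outer derivations on blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

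\begin{document}

\begin{abstract}
Let $B$ be a block of a finite group algebra $kG$ in characteristic $p$. Antrobus, Briggs and Rubio y Degrassi bounded $\dim\HH^1(B)$ from below by the number of classes of extra-strong non-Schur elements that meet a defect group. They also proved that $G$ has such an element whenever $p>5$ divides $|G|$, so that blocks of maximal defect admit outer derivations at these primes.

We give simpler proofs of both theorems. The bound follows from an explicit derivation and one identity for the coefficients of a central idempotent. The existence theorem still uses the classification of finite simple groups, but two short uniform arguments replace the computations in the classical groups and the analysis of the non-abelian Sylow subgroups of $E_7(q)$ and $E_8(q)$.
\end{abstract}

\maketitle

\section{Introduction}

The outer derivations of an algebra $A$ are measured by its first Hochschild cohomology $\HH^1(A)$, the space of derivations modulo inner ones. For the group algebra of a finite group $G$, over a field $k$ whose characteristic $p$ divides $|G|$, this space is never zero. Fleischmann, Janiszczak and Lempken deduced this from a theorem on centralisers, which they proved with the classification of finite simple groups \cite{FJL}. The same is expected of each non-semisimple block; see \cite[\S 1]{ABR} for the history of the problem.

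\begin{conjecture}[Linckelmann]
Every block $B$ of $kG$ of positive defect has $\HH^1(B)\neq 0$.
\end{conjecture}

The cases settled first include blocks with a normal defect group and blocks of $p$-solvable groups \cite{Todea}, and blocks of symmetric groups \cite{BKL23}. Antrobus, Briggs and Rubio y Degrassi then found a method that applies to arbitrary groups \cite{ABR}.

Put $E^p(G)=G^p[G,G]$. A $p$-element $x\in G$ is called \emph{extra-strong non-Schur} when $x\notin E^p(C_G(x))$, that is, when some homomorphism $C_G(x)\to\FF_p^+$ does not vanish on $x$. Given a $p$-subgroup $P$, let $\ES(G,P)$ be the set of conjugacy classes of $G$ that consist of such elements and meet $P$. The two central results of \cite{ABR}, where they appear as Theorems A and C, are as follows.

\begin{theorema}\label{thmA}
If $P$ is a defect group of the block $B$ of $kG$, then $\dim \HH^1(B)\geq |\ES(G,P)|$.
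\end{theorema}

\begin{theorema}\label{thmB}
Let $p>5$ be a prime dividing the order of a finite group $G$. Then $G$ has an extra-strong non-Schur $p$-element. Hence, over any field $k$ of characteristic $p$, every block $B$ of $kG$ of maximal defect has $\HH^1(B)\neq0$.
\end{theorema}

Antrobus has since proved the conjecture for abelian defect groups, and for all blocks when $p>5$ \cite{Antrobus}. The latter result takes the first assertion of Theorem \ref{thmB} as an input, so it does not supersede the proof in \cite{ABR}. Our purpose is to prove Theorems \ref{thmA} and \ref{thmB} more simply. No result of \cite{ABR}, \cite{Antrobus} or \cite{FJL} is assumed.

The original proof of Theorem \ref{thmA} uses the centraliser decomposition of Hochschild cohomology, Tradler's Batalin--Vilkovisky operator \cite{Tradler}, its description for group algebras \cite{BKL21}, and a theorem on $p$-sections \cite[(61)]{Kulshammer}. In Section \ref{sec_bound} we instead write down derivations of $B$, together with elements of $B$ that are dual to them. The only facts needed are that the Brauer map is multiplicative and that the $p$th power map is additive modulo commutators.

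Theorem \ref{thmB} is proved in Section \ref{sec_groups}. We keep the reduction to simple groups from \cite{FJL,ABR}, and we still need the classification. The main difficulty lies with the groups of Lie type in non-defining characteristic. There, \cite{ABR} goes back into the constructions of \cite{FJL} for the six classical families, strengthens them by three auxiliary propositions, and uses the structure of the Sylow $7$-subgroups of $E_7(q)$ and $E_8(q)$. We divide instead according to whether $p$ divides $q^2-1$.
\begin{enumerate}
\item If it does, then a $p$-element of a long root subgroup of type $A_1$ has a simple eigenvalue on the Lie algebra, and the action of its centraliser on the eigenline gives the required homomorphism.
\item If it does not, then the centres and determinants of the classical groups are invisible at $p$, and a $p$-element of minimal support on the natural module works. The exceptional groups have abelian Sylow $p$-subgroups in this case.
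\end{enumerate}
For the sporadic groups we need their orders and six conjugacy classes from the Atlas. Finally, in Section \ref{sec_twisted} we recover the application to twisted group algebras \cite[Theorem F]{ABR}.

\section{Background}

In this section we fix notation and state the two standard facts used in the proof of Theorem \ref{thmA}.

Let $G$ be a finite group and let $k$ be any field of characteristic $p>0$. The conjugacy class of $x\in G$ is denoted $C_x$, and $x=x_px_{p'}$ is the factorisation of $x$ into a $p$-element and a $p$-regular element that commute. Let $\kappa_x\colon kG\to k$ be the linear form that is $1$ on the elements of $C_x$ and $0$ on all other group elements. We put $t=\kappa_1$, so that $t(a)$ is the coefficient of the identity in $a$. Each $\kappa_x$ vanishes on all commutators $aa'-a'a$.

For an algebra $A$ let $[A,A]$ be the linear span of these commutators. If $n$ is a power of $p$, then by \cite[(7.15)]{Lam}
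\begin{equation}\label{eq_frobenius}
(a_1+\dots+a_m)^n\equiv a_1^n+\dots+a_m^n \pmod{[A,A]}\qquad\text{for all }a_1,\dots,a_m\in A.
\end{equation}

For a $p$-subgroup $Q\subseteq G$, the Brauer map $\Br_Q\colon Z(kG)\to Z(kC_G(Q))$ deletes the group elements outside $C_G(Q)$. It is an algebra homomorphism \cite[\S5.4]{LinckelmannBook}. The defect groups of a block $B=kGb$, with block idempotent $b$, are the $p$-subgroups $P$ that are maximal subject to $\Br_P(b)\neq 0$.

\section{A lower bound for Hochschild cohomology}\label{sec_bound}

In this section we prove Theorem \ref{thmA}. The first lemma supplies the derivations, and the second detects them on a block.

\begin{lemma}\label{lem_derivation}
If $x\in G$ and $x\notin E^p(C_G(x))$, then there is a derivation $d_x$ of $kG$ with $t\circ d_x=\kappa_x$.
\end{lemma}

\begin{proof}
Take a homomorphism $\varphi\colon C_G(x)\to k^+$ with $\varphi(x)=1$. For each $y\in C_x$ choose $u_y\in G$ with $u_yxu_y^{-1}=y$, and set
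\[
c(g,y)=\varphi\big(u_{gyg^{-1}}^{-1}\,g\,u_y\big),\qquad\qquad d_x(g)=\sum_{y\in C_x}c(g,y)\,gy^{-1}\qquad (g\in G).
\]
Then $c(gh,y)=c(g,hyh^{-1})+c(h,y)$, and therefore
\[
d_x(gh)=\sum_{y\in C_x}c(g,hyh^{-1})\,g(hyh^{-1})^{-1}h+\sum_{y\in C_x}c(h,y)\,ghy^{-1}=d_x(g)h+gd_x(h).
\]
So $d_x$ extends linearly to a derivation. The coefficient of $1$ in $d_x(g)$ is $c(g,g)=\varphi(x)=1$ if $g\in C_x$, and it is $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem_identity}
Let $b$ be a central idempotent of $kG$, let $x,y\in G$ be $p$-elements, and let $s\in C_G(x)$ be $p$-regular. Then
\[
\kappa_y(bxs)=\kappa_y(x)\,t(bs).
\]
\end{lemma}

\begin{proof}
Write $b=\sum_g b_gg$, and put $C=C_G(x)$ and $e=\Br_{\langle x\rangle}(b)$. The function $g\mapsto b_g\kappa_y(gxs)$ is constant on the orbits of $\langle x\rangle$ acting on $G$ by conjugation, and the orbits outside $C$ have length divisible by $p$. Hence $\kappa_y(bxs)=\kappa_y(xes)$. Also $t(bs)=t(es)$, since $s^{-1}\in C$. We must therefore show that $es$ is killed by the linear form
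\[
f\colon kC\to k,\qquad f(a)=\kappa_y(xa)-\kappa_y(x)\,t(a).
\]
As $x$ is central in $C$, the form $f$ vanishes on $[kC,kC]$. It also vanishes on each $p$-regular $h\in C$: this is clear for $h=1$, and otherwise $xh$ is not a $p$-element, so both terms are zero.

Choose a power $n$ of $p$ that is divisible by $|C|_p$ and congruent to $1$ modulo $|C|_{p'}$. Since $e$ is a central idempotent of $kC$, we have $es=(es)^n$. By \eqref{eq_frobenius} this is congruent modulo $[kC,kC]$ to a linear combination of the $p$-regular elements $g^n$, with $g\in C$. Thus $f(es)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $b$ be the block idempotent of $B$. Since $\Br_P(b)\neq0$, there is an $s\in C_G(P)$ with $t(bs)\neq0$. Lemma \ref{lem_identity}, with $y=1$, gives $t(bs)=t(s_p)\,t(bs_{p'})$. So $s_p=1$, and $s$ is $p$-regular.

Let $x_1,\dots,x_m\in P$ represent the classes in $\ES(G,P)$. Each $d_{x_i}$ restricts to a derivation of $B$, because $B$ is an ideal with $B=B^2$. By the two lemmas,
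\[
t\big(d_{x_i}(bx_js)\big)=\kappa_{x_i}(bx_js)=\delta_{ij}\,t(bs).
\]
If $d=\sum_i\lambda_id_{x_i}$ is inner on $B$, then $t$ vanishes on $d(B)$, and so $\lambda_jt(bs)=t(d(bx_js))=0$ for all $j$. Hence $d_{x_1},\dots,d_{x_m}$ are linearly independent in $\HH^1(B)$.
\end{proof}

\begin{remark}
Both lemmas have precedents. The derivation $d_x$ is a cocycle for the class attached to $\varphi$ by the centraliser decomposition \cite[Theorem 2.11.2]{Benson}. The map $d\mapsto t\circ d$ is the degree one Batalin--Vilkovisky operator read through the form $t$, so Lemma \ref{lem_derivation} is a direct version of a computation in \cite[Theorem 1.1]{BKL21}. The idea of using this invariant on blocks comes from \cite{ABR}.

Lemma \ref{lem_identity} is a small part of the theory of $p$-sections of Brauer and Iizuka \cite{Iizuka}, and its case $y=1$ is Osima's theorem on the support of $b$ \cite{Osima}. The method of taking $p$-power powers modulo commutators goes back to Brauer, and was developed for statements of this kind by K\"ulshammer \cite{Kulshammer}. Products of a $p$-element with a $p$-regular element from the support of a block idempotent also appear in \cite{Antrobus}.
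\end{remark}

\section{Non-Schur elements for primes greater than five}\label{sec_groups}

In this section we prove Theorem \ref{thmB}, shortening ``extra-strong non-Schur $p$-element'' to \emph{$ES$-element}. By restricting homomorphisms we see that an $ES$-element of $G$ is an $ES$-element of every subgroup that contains it.

We begin with the reduction to simple groups. It follows \cite[Proposition 1.3]{FJL} and \cite[Lemma 3.8 and Proposition 3.11]{ABR}, and we include the proofs.

\begin{lemma}\label{lem_transfer}
Let $x\in G$ be a $p$-element, and suppose that $x\in H\smallsetminus E^p(H)$ for a subgroup $H$ of $C_G(x)$ of index prime to $p$. Then $x$ is an $ES$-element of $G$. In particular, a group with a nontrivial abelian Sylow $p$-subgroup has an $ES$-element.
\end{lemma}

\begin{proof}
The transfer homomorphism $C_G(x)\to H/E^p(H)$ sends the central element $x$ to the coset of $x^{[C_G(x):H]}$, which is nontrivial. For the last claim, let $H$ be the Sylow subgroup and take any $x\in H\smallsetminus H^p$.
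\end{proof}

\begin{lemma}\label{lem_normal}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}[\hspace{5mm} (i)]
\item If $p\nmid [G:N]$, then $G$ and $N$ have the same $ES$-elements.
\item If $G/N$ has an $ES$-element, then so does $G$. The converse holds if $N$ is central and $p\nmid|N|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $p$-element $x$ of $G$ lies in $N$, and $[C_G(x):C_N(x)]$ is prime to $p$. Use restriction in one direction and Lemma \ref{lem_transfer} in the other.

(ii) An $ES$-element of $G/N$ has the form $xN$ for a $p$-element $x\in G$. Composing with the natural map $C_G(x)\to C_{G/N}(xN)$ shows that $x$ is an $ES$-element. Now let $N$ be a central $p'$-subgroup and let $x$ be an $ES$-element of $G$. Then $x$ is the only $p$-element in $xN$, so $C_{G/N}(xN)=C_G(x)/N$. Every homomorphism $C_G(x)\to\FF_p^+$ factors through this quotient, so $xN$ is an $ES$-element.
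\end{proof}

\begin{notation}
Apart from the Tits group, which we treat with the sporadic groups, a finite simple group of Lie type has the form $S=O^{r'}(\bG^F)$. Here $\bG$ is a simple algebraic group of adjoint type over $\overline{\FF}_r$, the map $F$ is a Steinberg endomorphism, and $O^{r'}$ denotes the subgroup generated by the $r$-elements. Unless $S$ is a Suzuki or Ree group, $F$ is the Frobenius map of an $\FF_q$-structure on $\bG$, for a power $q$ of $r$. We refer to \cite{Carter,MT} for the basic theory of these groups.
\end{notation}

The next two propositions are the main steps of the proof.

\begin{proposition}\label{prop_root}
Suppose that $F$ is the Frobenius map of an $\FF_q$-structure on $\bG$, and that $p\geq5$ divides $q^2-1$. Then $S=O^{r'}(\bG^F)$ has an $ES$-element.
\end{proposition}

\begin{proof}
Choose an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup, and let $\alpha$ be the highest root. As $\alpha$ is fixed by every symmetry of the Dynkin diagram, the subgroup $\bH=\langle \bU_\alpha,\bU_{-\alpha}\rangle$ is $F$-stable, and $\bH^F$ is isomorphic to $\mathrm{SL}_2(q)$ or $\mathrm{PGL}_2(q)$. Both groups have cyclic subgroups of orders $q-1$ and $q+1$, so $\bH^F$ has an element $x$ of order $(q^2-1)_p$. This element lies in $S$, because $O^{r'}(\bH^F)$ has index at most $2$ in $\bH^F$. Being semisimple, $x$ is conjugate in $\bH$ to $\alpha^\vee(\zeta)$ for some $\zeta$ of order $(q^2-1)_p$. Thus $\zeta$ generates the Sylow $p$-subgroup of $\FF_{q^2}^\times$.

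In the adjoint representation, $\alpha^\vee(\zeta)$ acts trivially on $\operatorname{Lie}(\bT)$, and by $\zeta^{\langle\beta,\alpha^\vee\rangle}$ on the root space of a root $\beta$. Since $\alpha$ is long, $\langle\beta,\alpha^\vee\rangle\in\{-2,-1,0,1\}$ for all $\beta\neq\alpha$. The order of $\zeta$ is at least $5$, so $\zeta^2$ is an eigenvalue of $x$ of multiplicity one.

The group $\bG^F$ preserves the $\FF_q$-form $\mathfrak g$ of $\operatorname{Lie}(\bG)$. Hence $C_S(x)$ acts on the $\zeta^2$-eigenline of $x$ in $\mathfrak g\otimes_{\FF_q}\FF_{q^2}$, and we obtain a homomorphism $C_S(x)\to\FF_{q^2}^\times$ sending $x$ to $\zeta^2$. As $\zeta^2$ is not a $p$th power in $\FF_{q^2}^\times$, it follows that $x\notin E^p(C_S(x))$.
\end{proof}

\begin{proposition}\label{prop_classical}
Let $p$ be odd, and let $V$ be a finite vector space of characteristic different from $p$. Suppose that $V$ carries the zero form, a non-degenerate symplectic or hermitian form, or a quadratic form with non-degenerate polarisation. If $p$ divides the order of the isometry group $I(V)$, then $I(V)$ has an $ES$-element.
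\end{proposition}

\begin{proof}
Among the elements $y\in I(V)$ of order $p$, choose one for which $U=(y-1)V$ has the least dimension. Let $U'$ be its fixed space. Since $y$ is semisimple, $V=U\oplus U'$, and the summands are orthogonal. The isometries that preserve both summands form the group $I(U)\times I(U')$.

Let $Q$ be a Sylow $p$-subgroup of $I(U)$; it is nontrivial because $y\in I(U)$. By minimality, no element of order $p$ in $Q$ fixes a nonzero vector of $U$. Since $C_p\times C_p$ has no faithful irreducible representation, it cannot be a subgroup of $Q$. As $p$ is odd, this forces $Q$ to be cyclic \cite[Theorem 5.4.10]{Gorenstein}.

Let $x$ generate $Q$. It fixes no nonzero vector of $U$, so the map $x-1$ on $V$ has image $U$ and kernel $U'$. Therefore
\[
C_{I(V)}(x)=C_{I(U)}(x)\times I(U').
\]
The subgroup $\langle x\rangle\times I(U')$ has index prime to $p$ in this centraliser, and Lemma \ref{lem_transfer} applies.
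\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Every class of $p$-elements meets every Sylow $p$-subgroup, so the statement about blocks follows from the first assertion and Theorem \ref{thmA}. By Lemma \ref{lem_normal}, a counterexample of least order to the first assertion is a simple group $S$. By Lemma \ref{lem_transfer}, its Sylow $p$-subgroups are non-abelian. We go through the classification.

{\bf Alternating groups.} A $p$-cycle $x\in A_n$ has centraliser $\langle x\rangle\times S_{n-p}$ in $S_n$. So $x$ is an $ES$-element of $S_n$, and hence of $A_n$.

{\bf Sporadic groups and the Tits group.} We know that $p^3$ divides $|S|$. According to \cite{Atlas} this leaves six pairs $(S,p)$, and for each we take $x$ in the class shown.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
(S,p) & (\mathrm{He},7) & (\mathrm{O'N},7) & (\mathrm{Fi}_{24}',7) & (\mathrm{J}_4,11) & (\mathrm{M},13) & (\mathrm{M},7)\\ \hline
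\text{class of }x & 7A & 7B & 7A & 11B & 13A & 7A\\
|C_S(x)| & 7^2\cdot 24 & 7^2 & 7^2\cdot 360 & 11^2\cdot 2 & 13^2\cdot 432 & 7\cdot|\mathrm{He}|
\end{array}
\]
In the first five cases $S$ has no element of order $p^2$, so a Sylow $p$-subgroup of $C_S(x)$ is elementary abelian and Lemma \ref{lem_transfer} applies. In the last case $C_S(x)=\langle x\rangle\times\mathrm{He}$.

{\bf Groups of Lie type in defining characteristic.} As in \cite[Lemma 3.1]{FJL}, take a regular unipotent element $x\in\bG^F$; it lies in $S$. Such an element exists, it belongs to a unique Borel subgroup $\bB$, and its coordinates at the simple roots are nonzero \cite[Propositions 5.1.3 and 5.1.7]{Carter}. In particular $x\in\bU\smallsetminus[\bU,\bU]$, where $\bU$ is the unipotent radical of $\bB$. By uniqueness, $C_S(x)\subseteq N_{\bG}(\bB)=\bB$. The torus $\bB/\bU$ has no elements of order $p$, so $H=C_S(x)\cap\bU$ has index prime to $p$ in $C_S(x)$. The abelian group $\bU/[\bU,\bU]$ is generated by the images of root subgroups, and so has exponent $p$. Thus $x\notin E^p(H)$, and Lemma \ref{lem_transfer} applies.

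{\bf Classical groups in non-defining characteristic.} By Proposition \ref{prop_root} we may assume that $p\nmid q^2-1$. We have $S\cong\Omega/Z(\Omega)$, where $\Omega$ is the normal subgroup $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$ of a group $I(V)$ as in Proposition \ref{prop_classical}. (For even $q$ we identify $B_n(q)$ with $C_n(q)$.) Every prime factor of $[I(V):\Omega]$ or of $|Z(\Omega)|$ divides $2(q^2-1)$, and so differs from $p$. By Lemma \ref{lem_normal}, the $ES$-element of $I(V)$ given by Proposition \ref{prop_classical} yields one of $S$.

{\bf Exceptional groups in non-defining characteristic.} Here $\bG$ has type $B_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$; this includes the Suzuki, Ree and triality groups. A Sylow $p$-subgroup of $\bG^F$ normalises a maximal torus of $\bG$ \cite[II.5.19]{SS}. Being non-abelian, it is not contained in that torus, so $p$ divides the order of the Weyl group $W$. As $p>5$, this means that $p=7$ and that $S$ is $E_7(q)$ or $E_8(q)$. By Proposition \ref{prop_root} we may assume that $7\nmid q^2-1$. Then $7$ divides $m=q^2+\varepsilon q+1$ for exactly one sign $\varepsilon$.

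Up to a power of $q$, the order of $\bG^F$ is $\prod_d(q^d-1)$, where
\[
d\in\{2,6,8,10,12,14,18\}\ \text{ for }E_7,\qquad d\in\{2,8,12,14,18,20,24,30\}\ \text{ for }E_8.
\]
The factors divisible by $7$ are those with $6\mid d$. There are $a=3$ of them for $E_7$ and $a=4$ for $E_8$, and each has the same $7$-part as $m$, because none of these $d$ is a multiple of $7$. On the other hand, the root system has a subsystem of type $(A_2)^a$. Let $w$ be a Coxeter element of this subsystem. Since $-1\in W$, there is a maximal torus of $\bG^F$ of type $\varepsilon w$. Its order is $\det(q-\varepsilon w)$ \cite[Proposition 3.3.5]{Carter}, which is a multiple of $m^a$. This abelian group therefore contains a Sylow $7$-subgroup of $\bG^F$, a contradiction.

No simple group is a counterexample, and the theorem follows.
\end{proof}

\begin{remark}
Elements with a large fixed space are also behind the treatment of the classical groups in \cite[Proposition 3.2]{FJL}. The minimal choice in Proposition \ref{prop_classical} removes the need to construct them, and Proposition \ref{prop_root} removes the need to follow their centralisers through a central quotient of order divisible by $p$. The use of the order of the Weyl group to discard most exceptional groups is taken from \cite[Lemma 3.1]{FJL} and \cite[\S5]{ABR}.
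\end{remark}

\begin{remark}
The existence statement fails at $p=5$, for the Thompson group \cite[Proposition 2.2]{FJL}. At $p=7$ it implies that no finite group has an extraspecial Sylow subgroup of order $7^3$ all of whose elements are conjugate into its centre. The three exotic fusion systems of Ruiz and Viruel \cite{RV} have exactly this pattern of fusion. A proof of Theorem \ref{thmB} without the classification would therefore also establish their exoticity, for which \cite{RV} relies on the classification.
\end{remark}

\section{Derivations on twisted group algebras}\label{sec_twisted}

In this section we note that the derivation of Lemma \ref{lem_derivation} survives twisting by a cocycle $\alpha\in Z^2(G;k^\times)$. The algebra $k_\alpha G$ has a basis $\{\hat g\mid g\in G\}$ with $\hat g\hat h=\alpha(g,h)\widehat{gh}$. The following is \cite[Theorem F]{ABR}, and answers \cite[Question 1.3]{Todea} for $p>5$. For the link with non-Schur elements see also \cite[Lemma 2.11]{Murphy}.

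\begin{corollary}
If the characteristic $p$ of $k$ is greater than $5$ and divides $|G|$, then $\HH^1(k_\alpha G)\neq0$ for every $\alpha\in Z^2(G;k^\times)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmB} there is an $ES$-element $x\in G$, say of order $n$. For $g\in C_G(x)$ we have $\hat g\hat x\hat g^{-1}=\lambda\hat x$ with $\lambda\in k^\times$. As $\hat x^n$ is a nonzero scalar, $\lambda^n=1$, and so $\lambda=1$ because $n$ is a power of $p$. Hence, in the notation of Lemma \ref{lem_derivation}, the elements $v_y=\hat u_y\hat x\hat u_y^{-1}$ satisfy $v_x=\hat x$ and $\hat hv_y\hat h^{-1}=v_{hyh^{-1}}$ for all $h\in G$. The calculation in that lemma now shows that
\[
d(\hat g)=\sum_{y\in C_x}c(g,y)\,\hat g\,v_y^{-1}
\]
defines a derivation, and that the coefficient of the identity in $d(\hat x)$ is $1$. This coefficient is zero for every commutator in $k_\alpha G$, so $d$ is not inner.
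\end{proof}

\end{document}
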